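\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Real}{Re}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\inpro}[1]{\left\langle #1\right\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\title{The Grace--Walsh--Szeg\H{o} Theorem for Ewens Permutations}
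\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the zeros of the $\alpha$-permanent of the $n\times n$ matrix $(x_i+y_j)$. We prove that this polynomial is stable in its $2n$ variables for every $n$ if and only if $\alpha\geq\frac12$. Equivalently, a random permutation with the Ewens distribution of parameter $\alpha$ preserves stability, and the strong Rayleigh property, exactly when $\alpha\geq\frac12$. The case $\alpha=1$ is the Grace--Walsh--Szeg\H{o} theorem. On the diagonal $x=y$ we obtain stability for every $\alpha>0$, which Campbell, Perales, and Popa proved for $\alpha=2$. As an application, the expected characteristic polynomial of $y_1X+y_2X^\intercal$, where $X$ is a Haar-rotated Hermitian matrix, is real-rooted for all real $y_1,y_2$; those authors stated this and left its proof to future work. Our method is a maximum principle for the zeros of harmonic polynomials in a space of non-integer dimension.
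\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The classical Grace--Walsh--Szeg\H{o} theorem}\label{sec:classical}

Let $\HH=\{z\in\C:\Imag z>0\}$. A polynomial $f\in\C[z_1,\dots,z_n]$ is {\bf stable} if it has no zeros in $\HH^n$, and {\bf multi-affine} if it has degree at most one in each variable. One form of the theorem of Grace, Walsh, and Szeg\H{o} \cite{Grace,Walsh,Szego} says that if $f$ is multi-affine and stable, then so is its symmetrization
\begin{equation}\label{eq:sym}
\frac1{n!}\sum_{\sigma\in S_n}f(z_{\sigma(1)},\dots,z_{\sigma(n)}).
\end{equation}
An equivalent form is that the permanent of the matrix $(x_i+y_j)_{i,j=1}^n$ is stable in $x_1,\dots,x_n$, $y_1,\dots,y_n$.

This fact is the starting point of finite free probability. Marcus, Spielman, and Srivastava \cite{MSS} showed that if $A=\diag(a_1,\dots,a_n)$, $B=\diag(b_1,\dots,b_n)$, and $U$ is a Haar unitary matrix, then
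\begin{equation}\label{eq:MSS}
\E\det(x-A-UBU^*)=\frac1{n!}\sum_{\sigma\in S_n}\prod_{i=1}^n(x-a_i-b_{\sigma(i)}).
\end{equation}
The expected characteristic polynomial on the left is therefore real-rooted when $A$ and $B$ are real. In this paper we determine what happens when the uniform measure in \eqref{eq:sym} and \eqref{eq:MSS} is replaced by an Ewens measure.

\subsection{Main definitions and theorems}

Write $\#\sigma$ for the number of cycles of $\sigma\in S_n$, and let $(\alpha)_n=\alpha(\alpha+1)\cdots(\alpha+n-1)$.

\begin{definition}
Let $\alpha>0$. The {\bf $\alpha$-permanent} of an $n\times n$ matrix $(M_{ij})$ is
\[
\Per_\alpha(M_{ij})=\sum_{\sigma\in S_n}\alpha^{\#\sigma}\prod_{i=1}^nM_{i\sigma(i)}.
\]
The {\bf Ewens measure} with parameter $\alpha$ gives $\sigma$ the probability $\alpha^{\#\sigma}/(\alpha)_n$. The {\bf Ewens symmetrization} of a polynomial $f$ is
\[
(\mathcal E_\alpha f)(z)=\frac1{(\alpha)_n}\sum_{\sigma\in S_n}\alpha^{\#\sigma}f(z_{\sigma(1)},\dots,z_{\sigma(n)}).
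\]
\end{definition}

Campbell, Perales, and Popa recently found that the parameter $\alpha=2$ governs the interaction of a randomly rotated matrix with its own transpose.

\begin{theorem}[{Campbell, Perales, and Popa, \cite[Theorems A and C]{CPP}}]\label{thm:CPP}
Let $A=\diag(a_1,\dots,a_n)$ be real, let $U$ be a Haar unitary matrix, and set $X=UAU^*$. Then, for $y_1,y_2\in\R$,
\begin{equation}\label{eq:CPP}
\E\det(x-y_1X-y_2X^\intercal)=\frac1{(n+1)!}\Per_2(x-y_1a_i-y_2a_j).
\end{equation}
Moreover, $\Per_2(z_i+z_j)$ is stable in $z_1,\dots,z_n$.
\end{theorem}

They also prove that \eqref{eq:CPP} is real-rooted when $y_1=\pm y_2$. They state that this remains true for all real $y_1,y_2$, but postpone the proof to future work \cite[Section 1.2]{CPP}. The polynomial $\Per_2(z_i+z_j)$ uses the same variables for rows and for columns, so its stability does not directly give information on other ratios $y_1/y_2$. One is led to ask whether the row and column variables can be separated, as they can for the permanent, and for which $\alpha$.

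Our main result answers this question completely. Following Borcea, Br\"and\'en, and Liggett \cite{BBL}, a random subset $S$ of $\{1,\dots,n\}$ is called {\bf strongly Rayleigh} if its generating polynomial $\E\prod_{i\in S}z_i$ is stable.

\begin{theorem}[Stability of the $\alpha$-permanent]\label{thm:main}
For $\alpha>0$, the following are equivalent.
\begin{enumerate}
\item $\alpha\geq\frac12$.
\item For every $n$, the polynomial $\Per_\alpha(x_i+y_j)$ is stable in $x_1,\dots,x_n,y_1,\dots,y_n$.
\item For every $n$, the operator $\mathcal E_\alpha$ maps stable multi-affine polynomials in $n$ variables to stable polynomials.
\item For every $n$, if $S\subseteq\{1,\dots,n\}$ is strongly Rayleigh and $\sigma$ is an independent Ewens permutation with parameter $\alpha$, then $\sigma(S)$ is strongly Rayleigh.
\end{enumerate}
\end{theorem}

The implications $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)$ are proved on p.~\pageref{pf:main}, and $(4)\Rightarrow(1)$ on p.~\pageref{pf:sharp}. When the row and column variables coincide, the threshold disappears.

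\begin{theorem}\label{thm:diagonal}
For every $n$ and every $\alpha>0$, the polynomial $\Per_\alpha(z_i+z_j)$ is stable. So is the sum of $\prod_i(z_i+z_{\sigma(i)})$ over all $n$-cycles $\sigma$.
\end{theorem}

Theorem \ref{thm:diagonal} is proved on p.~\pageref{pf:diagonal}. These two results extend the convolution theorems of Walsh and Szeg\H{o} to Ewens measures.

\begin{theorem}[Ewens convolutions]\label{thm:conv}
Let $\alpha\geq\frac12$.
\begin{enumerate}
\item If all $a_i,b_j$ are real, then $\Per_\alpha(x-a_i-b_j)$ is real-rooted.
\item If all $a_i$ are real and all $b_j\geq0$, then $\Per_\alpha(x-a_ib_j)$ is real-rooted.
\item If all $|a_i|=|b_j|=1$, then every zero of $\Per_\alpha(x-a_ib_j)$ lies on the unit circle.
\end{enumerate}
If $a_i=b_i$ for all $i$, then (1) and (2) hold for every $\alpha>0$.
\end{theorem}

\begin{cor}\label{cor:transpose}
Let $A$ and $B$ be commuting Hermitian matrices, and let $U$ be a Haar unitary matrix. Then
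\[
\E\det\big(x-UAU^*-(UBU^*)^\intercal\big)
\]
is real-rooted. In particular, \eqref{eq:CPP} is real-rooted for all $y_1,y_2\in\R$. If $B$ is positive semidefinite, then $\E\det\big(x-UAU^*(UBU^*)^\intercal\big)$ is real-rooted as well.
\end{cor}

The proofs of Theorem \ref{thm:conv} and Corollary \ref{cor:transpose} are in Section \ref{sec:conv}.

All of the stability assertions come from one statement about a wave equation. We realize the $\alpha$-permanent as a value of a polynomial which is harmonic for an indefinite quadratic form in $2\alpha+2$ dimensions. On the null cone of the form, this polynomial is a product of linear factors, and its zeros can be read off. We then show that the absence of zeros propagates from the null cone to its interior (Theorem \ref{thm:maxprinciple}). The dimension enters only through one coefficient of the equation and need not be an integer. The threshold $\frac12$ is the point at which this coefficient becomes too negative for the maximum principle.

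\begin{remark}
The case $\alpha=1$ of Theorem \ref{thm:main} is the classical theorem of Section \ref{sec:classical}. It is also known that averaging against a random permutation which equals a fixed transposition with probability $\theta$, and the identity otherwise, preserves stability; hence so does the symmetric exclusion process \cite{BBL}. To our knowledge, statement (2) was not previously known for all $n$ for any $\alpha\neq1$.

The case $\alpha=2$ of Theorem \ref{thm:diagonal} is the second assertion of Theorem \ref{thm:CPP}. In \cite{CPP} it is used to give another proof of a theorem of Br\"and\'en \cite{Branden} on the coefficients $e_k^2-e_{k-1}e_{k+1}$. Our proof does not use it. The only result of \cite{CPP} that we need is formula \eqref{eq:CPP}, and only for Corollary \ref{cor:transpose}.
\end{remark}

\begin{remark}
Several ingredients are classical. The generating function for $\alpha$-permanents is due to Vere-Jones \cite{VJ} and to Foata and Zeilberger \cite{FZ}. For matrices of rank two it has the form of the generating function of the Gegenbauer polynomials, whose connection with harmonic polynomials is standard \cite{SW}. Locating the zeros of a polynomial solution of a second order equation by examining the equation at an extremal zero is an old device from the Heine--Stieltjes theory of ordinary differential equations. The contribution here is Theorem \ref{thm:maxprinciple}, which carries out such an argument for a partial differential equation.
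\end{remark}

\section{Background}\label{sec:background}

This section collects the elementary facts about zeros that we need, and introduces the wave operator.

\subsection{Zeros of polynomials in one and two variables}

\begin{lemma}\label{lem:one}
Let $N\geq1$ and $\rho>0$. Let $p$ be a polynomial of degree at most $N$ with no zeros in $\{|\lambda|<\rho\}$.
\begin{enumerate}
\item The polynomial $Np(\lambda)-\lambda p'(\lambda)$ has no zeros in $\{|\lambda|<\rho\}$.
\item Suppose that $\lambda_0=e^{i\zeta_0}$ is a simple zero of $p$ with $|\lambda_0|=\rho$, and set $V(\zeta)=e^{-iN\zeta/2}p(e^{i\zeta})$. Then
\[
\Imag\frac{V''(\zeta_0)}{V'(\zeta_0)}\leq0.
\]
Equality holds only if $p$ has degree $N$ and all of its zeros have modulus $\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $|\lambda|<|\lambda_j|$, then $\Real\frac{\lambda}{\lambda-\lambda_j}<\frac12$. Summing over the zeros of $p$ gives $\Real(\lambda p'/p)\leq N/2$ on the disc, which proves (1).

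For (2), let $\lambda_j$ run over the zeros other than $\lambda_0$. Up to a nonzero constant, $V$ equals
\[
\sin\Big(\frac{\zeta-\zeta_0}{2}\Big)\,e^{-i(N-\deg p)\zeta/2}\prod_je^{-i\zeta/2}(e^{i\zeta}-\lambda_j).
\]
Hence $V''(\zeta_0)/V'(\zeta_0)=i\sum_j\frac{\lambda_0+\lambda_j}{\lambda_0-\lambda_j}-i(N-\deg p)$. The imaginary part of this number is
\[
\sum_j\frac{\rho^2-|\lambda_j|^2}{|\lambda_0-\lambda_j|^2}-(N-\deg p),
\]
and every term is nonpositive.
\end{proof}

\begin{lemma}\label{lem:two}
Let $g(\xi,\eta)$ be a polynomial which does not vanish when $|\xi|=|\eta|<\rho$.
\begin{enumerate}
\item $g$ has no zeros in the bidisc $\{|\xi|<\rho,\ |\eta|<\rho\}$.
\item Suppose that $g(\xi_0,\eta_0)=0$ with $|\xi_0|=|\eta_0|=\rho$, that the gradient of $g$ at this point is nonzero, and that $g(\cdot,\eta_0)$ is not identically zero. Then $g(\cdot,\eta_0)$ has no zeros in $\{|\xi|<\rho\}$, and $\xi_0$ is a simple zero of it.
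\end{enumerate}
\end{lemma}

\begin{proof}
For $0<|\eta|<\rho$, the number of zeros of $g(\cdot,\eta)$ in $\{|\xi|<|\eta|\}$ is the winding number of the loop $t\mapsto g(\eta e^{it},\eta)$. This number depends continuously on $\eta$, and it is zero for small $\eta$ because $g(0,0)\neq0$. So $g$ has no zeros with $|\xi|\leq|\eta|<\rho$. Exchanging the variables completes the proof of (1).

The first claim in (2) follows from (1) and Hurwitz's theorem. Suppose that $\partial_\xi g(\xi_0,\eta_0)=0$. Then $\partial_\eta g(\xi_0,\eta_0)\neq0$, so near this point the zero set is a curve $(\xi_0e^{z},\eta_0e^{\psi(z)})$, with $\psi$ holomorphic and $\psi(0)=\psi'(0)=0$. Since $g(\cdot,\eta_0)\not\equiv0$, we have $\psi\not\equiv0$. Thus $\psi(z)=Cz^k+O(z^{k+1})$ with $C\neq0$ and $k\geq2$. There are then arbitrarily small $z$ with $\Real z<0$ and $\Real\psi(z)<0$, contradicting (1).
\end{proof}

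We will also use the following case of the Borcea--Br\"and\'en characterization of stability preservers.

\begin{theorem}[{Borcea and Br\"and\'en, \cite[Theorem 1.1]{BB}}]\label{thm:BB}
Let $T$ be a linear operator on the multi-affine polynomials in $z_1,\dots,z_n$. If $T\big[\prod_i(z_i+y_i)\big]$ is stable in the $2n$ variables $(z,y)$, then $T$ maps each stable multi-affine polynomial either to a stable polynomial or to zero.
\end{theorem}

\subsection{Notation and definitions}

Let $\D$ be the open unit disc. The $\alpha$-permanent is invariant under transposition, and it is linear in each row and in each column. Under the Cayley transforms $a=\frac{x-i}{x+i}$ and $b=\frac{y-i}{y+i}$, which map $\HH$ onto $\D$, we have $1-ab=\frac{2i(x+y)}{(x+i)(y+i)}$. Hence
\begin{equation}\label{eq:cayley}
\Per_\alpha(1-a_ib_j)=\Per_\alpha(x_i+y_j)\prod_{k=1}^n\frac{2i}{(x_k+i)(y_k+i)}.
\end{equation}
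(Where $i$ is not an index, it is the imaginary unit.)

\begin{definition}
Fix an integer $d\geq2$. We use coordinates $(s,r,v)\in\C\times\C\times\C^d$ and the quadratic form
\[
Q=sr-v_1^2-\dots-v_d^2.
\]
Let $\mathcal P_n$ be the space of polynomials in $(s,r,v)$ which are homogeneous of degree $n$ and even in $v_d$. For $m\in\R$, the {\bf wave operator} $\Box_m$ on $\mathcal P_n$ is
\begin{equation}\label{eq:box}
\Box_m=4\frac{\partial^2}{\partial s\,\partial r}-\sum_{j=1}^d\frac{\partial^2}{\partial v_j^2}-\frac{m-1}{v_d}\frac{\partial}{\partial v_d}.
\end{equation}
\end{definition}

When $m$ is a positive integer, $\Box_m$ is the ordinary wave operator on a space in which $v_d$ is the radial coordinate of $\R^m$. We will need values of $m$ down to $-1$.

\begin{notation}
Let $B^d$ be the closed unit ball of $\R^d$, with boundary $S^{d-1}$. For $H\in\mathcal P_n$, set
\[
f_H(\lambda,w)=H(1,\lambda^2,\lambda w),\qquad\lambda\in\C,\ w\in B^d.
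\]
This is a polynomial in $\lambda$ of degree at most $2n$. Its constant term is $H(1,0,0)$, and its coefficient of $\lambda^{2n}$ is $H(0,1,0)$. Neither depends on $w$. Note that $Q(1,\lambda^2,\lambda w)=\lambda^2(1-|w|^2)$, so that $w\in S^{d-1}$ corresponds to the null cone.
\end{notation}

\section{The $\alpha$-permanent as a harmonic polynomial}

In this section we attach to $\Per_\alpha(1+ra_ib_j)$ a polynomial annihilated by $\Box_m$. We then rewrite the equation $\Box_mH=0$ on a sphere.

\subsection{Generating formulas and derivative formulas}

Fix $a_1,\dots,a_n,b_1,\dots,b_n\in\C$. We treat two cases at once:
\begin{itemize}
\item the {\bf general case}, where $d=3$ and $v_\pm=v_1\pm iv_2$;
\item the {\bf diagonal case}, where $a_k=b_k$ for all $k$, $d=2$, and $v_+=v_-=v_1$.
\end{itemize}
In both cases, the linear forms
\[
L_k=s+a_kv_++b_kv_-+a_kb_kr,\qquad1\leq k\leq n,
\]
do not involve $v_d$. With formal variables $t_1,\dots,t_n$, put
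\begin{gather*}
t_\bullet=\sum_kt_k,\qquad t_a=\sum_kt_ka_k,\qquad t_b=\sum_kt_kb_k,\qquad t_{ab}=\sum_kt_ka_kb_k,\\
L=\sum_kt_kL_k,\qquad M=t_\bullet t_{ab}-t_at_b,\qquad K=1-L+QM.
\end{gather*}

\begin{definition}
Let $H_\alpha$ be the coefficient of $t_1t_2\cdots t_n$ in the formal power series $K^{-\alpha}$.
\end{definition}

The term $L$ has degree one in $t$ and in $(s,r,v)$, and $QM$ has degree two in each. Hence $H_\alpha\in\mathcal P_n$.

\begin{prop}[Generating formulas]\label{prop:gen}
For all $r\in\C$,
\begin{equation}\label{eq:center}
H_\alpha(1,r,0)=\Per_\alpha(1+ra_ib_j).
\end{equation}
At every point where $Q=0$,
\begin{equation}\label{eq:cone}
H_\alpha=(\alpha)_n\,L_1L_2\cdots L_n.
\end{equation}
\end{prop}

\begin{proof}
Where $Q=0$ we have $K^{-\alpha}=(1-L)^{-\alpha}$, which gives \eqref{eq:cone}.

For \eqref{eq:center}, let $\Xi_k$ be the rank one $2\times2$ matrix $(1,ra_k)^\intercal(1,b_k)$, and let $\Xi=\sum_kt_k\Xi_k$. At the point $(1,r,0)$ we have $\Tr\Xi=L$ and $\det\Xi=rM=QM$. Hence $K=\det(I-\Xi)$, and
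\[
K^{-\alpha}=\exp\Big(\alpha\sum_{l\geq1}\frac1l\Tr\Xi^l\Big).
\]
In the exponent, the coefficient of a squarefree monomial $\prod_{k\in J}t_k$ is $\alpha$ times the sum, over the cyclic orderings $(k_1,\dots,k_l)$ of $J$, of
\[
\Tr(\Xi_{k_1}\cdots\Xi_{k_l})=\prod_{j=1}^l(1+rb_{k_j}a_{k_{j+1}}),\qquad k_{l+1}=k_1.
\]
Exponentiating produces a sum over set partitions with a cyclic ordering of each block, that is, over permutations. So the coefficient of $t_1\cdots t_n$ is $\Per_\alpha(1+rb_ia_j)$. Transposing gives \eqref{eq:center}.
\end{proof}

\begin{prop}[Derivative formula]\label{prop:harmonic}
We have $\Box_mH_\alpha=0$ for $m=2\alpha+1-d$.
\end{prop}

\begin{proof}
Let $\Gamma(F,G)=2F_sG_r+2F_rG_s-\sum_jF_{v_j}G_{v_j}$, where subscripts denote partial derivatives. We have $L_s=t_\bullet$ and $L_r=t_{ab}$, and in both cases $\sum_jL_{v_j}^2=4t_at_b$. Therefore
\[
\Gamma(L,L)=4M,\qquad\Gamma(L,Q)=2L,\qquad\Gamma(Q,Q)=4Q.
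\]
It follows that $\Gamma(K,K)=4M-4LM+4QM^2=4MK$. Also $\Box_mL=0$ and $\Box_mQ=2(d+m+1)$. By the chain rule,
\begin{align*}
\Box_mK^{-\alpha}&=\alpha(\alpha+1)K^{-\alpha-2}\,\Gamma(K,K)-\alpha K^{-\alpha-1}\,\Box_mK\\
&=2\alpha MK^{-\alpha-1}(2\alpha+1-d-m).
\end{align*}
This vanishes for the stated $m$. Now take the coefficient of $t_1\cdots t_n$.
\end{proof}

\subsection{The wave equation on the sphere}

Let $\Sigma$ be the unit sphere in $\R^{d+1}$, and let $\pi:\Sigma\to B^d$ be the map that deletes the last coordinate. Then $\pi$ maps the equator onto $S^{d-1}$, and $w=\pi(p)$ is a system of coordinates on the open upper hemisphere. For $H\in\mathcal P_n$, define
\begin{equation}\label{eq:u}
u(\zeta,p)=H(e^{-i\zeta},e^{i\zeta},\pi(p))=e^{-in\zeta}f_H(e^{i\zeta},\pi(p)),\qquad\zeta\in\C,\ p\in\Sigma.
\end{equation}

\begin{prop}\label{prop:sphere}
Let $H\in\mathcal P_n$ satisfy $\Box_mH=0$, and let $\vartheta=\sum_jw_j\,\partial/\partial w_j$. On the open upper hemisphere,
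\begin{equation}\label{eq:PDE}
\frac{\partial^2u}{\partial\zeta^2}=\Delta_\Sigma u+(2n+d-1)\vartheta u+\frac{m-1}{w_d}\frac{\partial u}{\partial w_d}-n^2u,
\end{equation}
where $\Delta_\Sigma$ is the Laplace--Beltrami operator. At points where $w_d=0$, the third term on the right is to be read as $(m-1)\,\partial^2u/\partial w_d^2$.
\end{prop}

\begin{proof}
Put $s=e^{\tau-i\zeta}$ and $r=e^{\tau+i\zeta}$, so that $4sr\,\partial_s\partial_r=\partial_\tau^2+\partial_\zeta^2$. By homogeneity, $H=e^{n\tau}u(\zeta,e^{-\tau}v)$, where $u$ is regarded as a polynomial in $w$. At $\tau=0$, the equation $\Box_mH=0$ becomes
\[
\partial_\zeta^2u+(n-\vartheta)^2u=\sum_j\partial_{w_j}^2u+\frac{m-1}{w_d}\,\partial_{w_d}u.
\]
In the coordinates $w$, we have
\[
\Delta_\Sigma=\sum_{j,k}(\delta_{jk}-w_jw_k)\partial_{w_j}\partial_{w_k}-d\,\vartheta=\sum_j\partial_{w_j}^2-\vartheta^2-(d-1)\vartheta.
\]
Substituting gives \eqref{eq:PDE}. The last assertion holds because $u$ is even in $w_d$.
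\end{proof}

\section{Stability theorems for the $\alpha$-permanent}

Section \ref{sec:max} proves the maximum principle. Section \ref{sec:stab} applies it to $H_\alpha$.

\subsection{A maximum principle for zeros}\label{sec:max}

\begin{theorem}\label{thm:maxprinciple}
Let $d\geq2$ and $m>-1$, and let $H\in\mathcal P_n$ satisfy $\Box_mH=0$. If $f_H$ has no zeros in $\D\times S^{d-1}$, then it has no zeros in $\D\times B^d$.
\end{theorem}

\begin{proof}
We may assume $n\geq1$. The hypothesis gives $H(1,0,0)\neq0$. Suppose that $f_H$ has a zero in $\D\times B^d$. By compactness there is a zero $(\lambda_0,w_0)$ for which $\rho=|\lambda_0|$ is minimal. Then $0<\rho<1$ and $|w_0|<1$.

\smallskip
\emph{Step 1: Reduction to a simple zero.} Let $H'=(n+s\partial_s-r\partial_r)H$. The operator $s\partial_s-r\partial_r$ commutes with $\Box_m$, so $H'\in\mathcal P_n$ and $\Box_mH'=0$. Checking on monomials shows that
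\[
f_{H'}=2nf_H-\lambda\,\partial_\lambda f_H.
\]
By Lemma \ref{lem:one}(1), $f_{H'}$ has no zeros in $\D\times S^{d-1}$ or in $\{|\lambda|<\rho\}\times B^d$. Since $\lambda_0\neq0$, passing from $H$ to $H'$ lowers the multiplicity of the zero $\lambda_0$ of $f_H(\cdot,w_0)$ by exactly one. Repeating this, we may assume that $\lambda_0$ is a simple zero.

\smallskip
\emph{Step 2: Variations along the zero set.} Write $\lambda_0=e^{i\zeta_0}$, and let $p_0$ be the point of the open upper hemisphere above $w_0$. Let $u$ be as in \eqref{eq:u}. Then $u(\zeta_0,p_0)=0$ and $\gamma:=\partial_\zeta u(\zeta_0,p_0)\neq0$. Moreover, $u$ has no zeros with $\Imag\zeta>\Imag\zeta_0$.

For $\tau\in\R$ and $X\in T_{p_0}\Sigma$, put
\[
u_{\tau,X}(t)=u\big(\zeta_0+t\tau,\exp_{p_0}(tX)\big),\qquad t\in\R,
\]
and define
\[
\ell(\tau,X)=\frac{u_{\tau,X}'(0)}{\gamma},\qquad h(\tau,X)=-\Imag\frac{u_{\tau,X}''(0)}{\gamma}.
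\]
Thus $\ell$ is a linear form and $h$ is a real quadratic form on $\R\times T_{p_0}\Sigma$.

Near $(\zeta_0,p_0)$, the zero set of $u$ is the graph of a smooth function $\zeta=Z(p)$. The function $\Imag Z$ has a local maximum at $p_0$. Hence the gradient $c$ of $Z$ at $p_0$ is a real vector, and
\begin{equation}\label{eq:ell}
\ell(\tau,X)=\tau-\inpro{c,X}\in\R.
\end{equation}
Now let $z(t)=Z(\exp_{p_0}(tX))$, and differentiate the identity $u(z(t),\exp_{p_0}(tX))=0$ twice at $t=0$. Since $z'(0)=\inpro{c,X}$, this gives $\gamma z''(0)+u''_{\inpro{c,X},X}(0)=0$. As $\Imag z''(0)\leq0$, we obtain
\begin{equation}\label{eq:tangent}
h(\inpro{c,X},X)\leq0\qquad\text{for all }X\in T_{p_0}\Sigma.
\end{equation}

\smallskip
\emph{Step 3: The time direction.} We claim that
\begin{equation}\label{eq:time}
h(1,0)>0.
\end{equation}
Apply Lemma \ref{lem:one}(2) to $f_H(\cdot,w_0)$ with $N=2n$. It gives $h(1,0)\geq0$, with equality only if this polynomial has $2n$ zeros of modulus $\rho$. In that case $|H(1,0,0)|=\rho^{2n}|H(0,1,0)|$, and both numbers are nonzero. On the other hand, for $w\in S^{d-1}$ the polynomial $f_H(\cdot,w)$ has the same constant and leading coefficients, and it has no zeros in $\D$. Hence $|H(1,0,0)|\geq|H(0,1,0)|$. This is impossible because $\rho<1$, and \eqref{eq:time} follows.

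\smallskip
\emph{Step 4: The null directions.} We claim that
\begin{equation}\label{eq:null}
|c|<1,\qquad\text{and}\qquad h(1,e)\geq0\quad\text{for every unit vector }e\in T_{p_0}\Sigma.
\end{equation}
Fix such an $e$, so that $\exp_{p_0}(te)=p_0\cos t+e\sin t$. Extending $\pi$ linearly, let $\nu=\frac12\pi(p_0-ie)\in\C^d$, and set
\[
g(\xi,\eta)=H(1,\xi\eta,\xi\nu+\eta\bar\nu).
\]
This polynomial has degree at most $n$ in each variable, and
\[
g(\lambda e^{it},\lambda e^{-it})=f_H\big(\lambda,\pi(\exp_{p_0}(te))\big).
\]
So $g$ does not vanish when $|\xi|=|\eta|<\rho$. It vanishes at $(\lambda_0,\lambda_0)$, and its gradient there is nonzero because $\lambda_0$ is a simple zero of $g(\lambda,\lambda)=f_H(\lambda,w_0)$. Setting $V(\zeta)=e^{-in\zeta/2}g(e^{i\zeta},\lambda_0)$, we have
\begin{equation}\label{eq:nullpath}
u_{1,e}(t)=e^{-in\zeta_0/2}\,V(\zeta_0+2t).
\end{equation}

The great circle $\exp_{p_0}(te)$ meets the equator. For the corresponding $t$ we have $u_{1,e}(t)\neq0$, by the hypothesis of the theorem and $\rho<1$. Therefore $g(\cdot,\lambda_0)\not\equiv0$. By Lemma \ref{lem:two}(2), $g(\cdot,\lambda_0)$ has no zeros in $\{|\xi|<\rho\}$ and has a simple zero at $\lambda_0$.

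In particular $\ell(1,e)=1-\inpro{c,e}\neq0$. This holds for every unit vector $e$, and $d\geq2$, so $|c|<1$. Consequently $\ell(1,e)>0$. By \eqref{eq:nullpath} and Lemma \ref{lem:one}(2) with $N=n$,
\[
h(1,e)=-2\,\ell(1,e)\Imag\frac{V''(\zeta_0)}{V'(\zeta_0)}\geq0.
\]
This proves \eqref{eq:null}.

\smallskip
\emph{Step 5: The equation at the extremal zero.} Let $\kappa=|c|$, and choose an orthonormal basis $e_1,\dots,e_d$ of $T_{p_0}\Sigma$ with $c=\kappa e_1$. If the $d$th coordinate of $w_0$ is zero, then the $d$th coordinate vector of $\R^{d+1}$ is tangent to $\Sigma$ at $p_0$. It is orthogonal to $c$, because $u$ is even in that coordinate. In this case we take it as $e_d$. Write
\[
h(\tau,xe_1)=h_{00}\tau^2+2h_{01}\tau x+h_{11}x^2,\qquad h_{jj}=h(0,e_j)\quad(j\geq2).
\]
By \eqref{eq:tangent},
\begin{equation}\label{eq:ineq1}
\kappa^2h_{00}+2\kappa h_{01}+h_{11}\leq0,\qquad h_{jj}\leq0\quad(j\geq2).
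\end{equation}
Applying \eqref{eq:null} to the two vectors $\kappa e_1\pm\sqrt{1-\kappa^2}\,e_d$ and averaging gives
\begin{equation}\label{eq:ineq2}
h_{00}+2\kappa h_{01}+\kappa^2h_{11}+(1-\kappa^2)h_{dd}\geq0.
\end{equation}
Subtracting the first inequality of \eqref{eq:ineq1} from \eqref{eq:ineq2}, and dividing by $1-\kappa^2>0$, we find
\begin{equation}\label{eq:key}
h_{00}-h_{11}+h_{dd}\geq0.
\end{equation}

Now evaluate \eqref{eq:PDE} at $(\zeta_0,p_0)$, divide by $\gamma$, and take imaginary parts. The term $n^2u$ vanishes. By \eqref{eq:ell}, the first order terms with real coefficients contribute nothing. Also $\Delta_\Sigma u=\sum_ju''_{0,e_j}(0)$. If the $d$th coordinate of $w_0$ is zero, there is one more second order term, namely $(m-1)\,\partial^2u/\partial w_d^2$, and $\partial^2u/\partial w_d^2=u''_{0,e_d}(0)+\vartheta u$. In either case we obtain
\[
h_{00}=h_{11}+\sum_{j=2}^{d-1}h_{jj}+\mu h_{dd},\qquad\text{where }\mu=1\text{ or }\mu=m.
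\]
Equivalently,
\[
h_{00}-h_{11}+h_{dd}=\sum_{j=2}^{d-1}h_{jj}+(1+\mu)h_{dd}.
\]
The left side is nonnegative by \eqref{eq:key}. Every term on the right is nonpositive, and $1+\mu>0$. Therefore $h_{dd}=0$ and $h_{11}=h_{00}$.

Finally, \eqref{eq:null} with $e=e_1$ now reads $h_{01}\geq-h_{00}$. Together with \eqref{eq:ineq1}, this gives
\[
0\geq(1+\kappa^2)h_{00}+2\kappa h_{01}\geq(1-\kappa)^2h_{00}.
\]
Since $\kappa<1$, this contradicts \eqref{eq:time}.
\end{proof}

\subsection{The $\alpha$-permanent for $\alpha\geq\frac12$}\label{sec:stab}

\begin{prop}\label{prop:disc}
Let $|a_k|\leq1$ and $|b_k|\leq1$ for all $k$. Suppose either that $\alpha\geq\frac12$, or that $\alpha>0$ and $a_k=b_k$ for all $k$. Then
\[
\Per_\alpha(1+ra_ib_j)\neq0\qquad\text{for all }r\in\D.
\]
\end{prop}

\begin{proof}
Suppose first that we are in the general case with $\alpha>\frac12$, or in the diagonal case with $\alpha>0$. By Proposition \ref{prop:harmonic}, $\Box_mH_\alpha=0$ with $m=2\alpha-2$ or $m=2\alpha-1$, respectively. In both cases $m>-1$.

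We check the hypothesis of Theorem \ref{thm:maxprinciple}. Let $\lambda\in\D$ and $w\in S^{d-1}$. Put $\omega=w_1+iw_2$ in the general case and $\omega=w_1$ in the diagonal case, so that $|\omega|\leq1$. By \eqref{eq:cone}, $f_{H_\alpha}(\lambda,w)$ is $(\alpha)_n$ times a product of factors of the form
\[
(1+a\omega)+b(a+\bar\omega),\qquad a=\lambda a_k\in\D,\quad b=\lambda b_k\in\D.
\]
We have $1+a\omega\neq0$, and
\[
|1+a\omega|^2-|a+\bar\omega|^2=(1-|a|^2)(1-|\omega|^2)\geq0.
\]
Since $|b|<1$, none of these factors vanishes.

Theorem \ref{thm:maxprinciple} now gives $f_{H_\alpha}(\lambda,0)\neq0$ for $\lambda\in\D$. By \eqref{eq:center}, this is the assertion with $r=\lambda^2$.

The remaining value $\alpha=\frac12$ follows from Hurwitz's theorem in the variable $r$, because the value at $r=0$ is $(\frac12)_n\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)$]\label{pf:main}
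Let $\alpha\geq\frac12$ and $a_k,b_k\in\D$. Choose $R\in(0,1)$ with $|a_k|,|b_k|\leq R$ for all $k$. Apply Proposition \ref{prop:disc} to $a_k/R$ and $b_k/R$, with $r=-R^2$. This shows that $\Per_\alpha(1-a_ib_j)\neq0$, and (2) follows from \eqref{eq:cayley}.

Next,
\begin{equation}\label{eq:symbol}
\mathcal E_\alpha\Big[\prod_k(z_k+y_k)\Big]=\frac1{(\alpha)_n}\Per_\alpha(z_i+y_j).
\end{equation}
So by (2) and Theorem \ref{thm:BB}, $\mathcal E_\alpha f$ is stable or zero whenever $f$ is stable and multi-affine. It is not zero, since it agrees with $f$ at the point $(i,\dots,i)\in\HH^n$. This is (3).

Finally, if $f$ is the generating polynomial of $S$, then $\mathcal E_\alpha f$ is the generating polynomial of $\sigma(S)$. Hence (3) implies (4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:diagonal}]\label{pf:diagonal}
Use the diagonal case of Proposition \ref{prop:disc}, with the same rescaling, and \eqref{eq:cayley} with $x=y=z$. This gives the first claim. The sum over $n$-cycles is the limit of $\alpha^{-1}\Per_\alpha(z_i+z_j)$ as $\alpha\downarrow0$. It is not the zero polynomial, so it is stable by Hurwitz's theorem.
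\end{proof}

\section{The $\alpha$-permanent for $\alpha<\frac12$}

We now show that the threshold $\frac12$ cannot be lowered. The counterexample consists of the roots of unity, for which the $\alpha$-permanent has an explicit integral form.

\begin{prop}\label{prop:roots}
Let $n\geq3$, $\omega=e^{2\pi i/n}$, and $0<\alpha<\frac12$. Set
\[
\Lambda_n(z)=\Big(\frac{1+\sqrt{1-z}}2\Big)^n+\Big(\frac{1-\sqrt{1-z}}2\Big)^n.
\]
Then
\begin{equation}\label{eq:roots}
\frac{\Per_\alpha(1+\omega^{j-k})_{j,k=1}^n}{(2\alpha)_n}=2^{1-n}-\Big(\frac12-\alpha\Big)\int_0^1(1-z)^{\alpha-3/2}\big(\Lambda_n(z)-2^{1-n}\big)\,dz.
\end{equation}
This quantity is negative whenever $1-2\alpha>16n\,2^{-n}$.
\end{prop}

\begin{proof}
Take $a_k=\omega^k$, $b_k=\omega^{-k}$, and $r=1$ in \eqref{eq:center}. Then $t_{ab}=t_\bullet$ and $K=(1-t_\bullet)^2-t_at_b$, so
\[
K^{-\alpha}=\sum_{l\geq0}\frac{(\alpha)_l}{l!}\,(t_at_b)^l(1-t_\bullet)^{-2\alpha-2l}.
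\]
Let $N_l$ be the coefficient of $\xi^l\eta^l$ in $\prod_k(1+\xi\omega^k+\eta\omega^{-k})$, and put $\beta=\alpha+\frac12$. Extracting the coefficient of $t_1\cdots t_n$ and using $(2\alpha)_{2l}=4^l(\alpha)_l(\beta)_l$, we get
\begin{equation}\label{eq:sumN}
\Per_\alpha(1+\omega^{j-k})=\sum_{l\leq n/2}(\alpha)_l\,l!\,(2\alpha+2l)_{n-2l}\,N_l=(2\alpha)_n\sum_{l\leq n/2}\frac{l!}{(\beta)_l}\,\frac{N_l}{4^l}.
\end{equation}

To compute $N_l$, let $\mu_\pm=\frac12\big(1\pm\sqrt{1-4\xi\eta}\big)$ for small $\xi,\eta$. Then
\[
1+\xi\omega^k+\eta\omega^{-k}=\mu_+\big(1+\xi\omega^k/\mu_+\big)\big(1+\eta\omega^{-k}/\mu_+\big).
\]
Since $\prod_k(1+x\omega^k)=1-(-x)^n$, the product over $k$ equals $\mu_+^n+\mu_-^n-(-\xi)^n-(-\eta)^n$. Hence
\[
\sum_lN_l\,(z/4)^l=\Lambda_n(z).
\]

Next, for all $l\geq0$,
\[
\frac{l!}{(\beta)_l}=1+(1-\beta)\int_0^1(1-z)^{\beta-2}(1-z^l)\,dz.
\]
Indeed, both sides equal $1$ at $l=0$, and both increase by $(1-\beta)\,l!/(\beta)_{l+1}$ when $l$ is replaced by $l+1$. Substituting this in \eqref{eq:sumN} and using $\Lambda_n(1)=2^{1-n}$ proves \eqref{eq:roots}.

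By convexity, $\Lambda_n(z)\geq2^{1-n}$ on $[0,1]$. For $0\leq z\leq1/n$ we have $\Lambda_n(z)\geq(1-z/2)^n\geq\frac12$. Also $(1-z)^{\alpha-3/2}\geq1$. So the integral in \eqref{eq:roots} is at least $\frac1n\big(\frac12-2^{1-n}\big)\geq\frac1{4n}$. The right side of \eqref{eq:roots} is therefore at most $2^{1-n}-\frac{1-2\alpha}{8n}$, which gives the last claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, $(4)\Rightarrow(1)$]\label{pf:sharp}
Let $0<\alpha<\frac12$, and choose $n\geq3$ with $1-2\alpha>16n\,2^{-n}$. For real $r$, the matrix $(1+r\omega^{j-k})$ is Hermitian, so its $\alpha$-permanent is real. This $\alpha$-permanent is positive at $r=0$ and negative at $r=1$. Hence it vanishes at some $r\in(0,1)$.

Choose $\epsilon$ on the unit circle with $\epsilon^n\neq1$, and put $a_j=-r\bar\epsilon\omega^j$ and $b_k=\epsilon\omega^{-k}$. Then $\Per_\alpha(1-a_jb_k)=0$, where $a_j\in\D$, $|b_k|=1$, and $b_k\neq1$. By \eqref{eq:cayley}, there are $x\in\HH^n$ and $y\in\R^n$ with $\Per_\alpha(x_j+y_k)=0$. Adding a real constant to every $y_k$ and subtracting it from every $x_j$, we may assume that all $y_k>0$.

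Let $S$ contain each $k$ independently with probability $1/(1+y_k)$. Its generating polynomial is a constant multiple of $\prod_k(z_k+y_k)$, which is stable. By \eqref{eq:symbol}, the generating polynomial of $\sigma(S)$ vanishes at $x\in\HH^n$. Thus (4) fails.
\end{proof}

\begin{example}
For $n=3$, the matrix $(1+\omega^{j-k})$ has diagonal entries $2$ and off-diagonal entries $e^{\pm i\pi/3}$. Summing over the six permutations gives
\[
\Per_\alpha(1+\omega^{j-k})=8\alpha^3+6\alpha^2-2\alpha=2\alpha(\alpha+1)(4\alpha-1).
\]
This agrees with \eqref{eq:sumN}, where $N_0=1$ and $N_1=-3$. So for $\alpha<\frac14$, stability already fails for $3\times3$ matrices.
\end{example}

\begin{remark}
For fixed $n\geq3$, we have shown that the set of $\alpha>0$ for which $\Per_\alpha(x_i+y_j)$ is stable contains $[\frac12,\infty)$ and is contained in $[\frac12-8n2^{-n},\infty)$. We do not determine this set exactly.
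\end{remark}

\section{Convolutions and expected characteristic polynomials}\label{sec:conv}

In this last section we deduce the statements about polynomials in one variable.

\begin{proof}[Proof of Theorem \ref{thm:conv}]
The polynomials in (1) and (2) have real coefficients, so it is enough to exclude zeros $x\in\HH$. For (1), write $x-a_i-b_j=(x/2-a_i)+(x/2-b_j)$ and apply Theorem \ref{thm:main}. When $a=b$, apply Theorem \ref{thm:diagonal} instead.

For (2), by continuity of the zeros we may assume that all $b_j>0$. Given $x\in\HH$, choose $\delta\in\HH$ so small that $x/b_j-\delta\in\HH$ for all $j$. Then
\[
x-a_ib_j=b_j\big[(\delta-a_i)+(x/b_j-\delta)\big],
\]
and Theorem \ref{thm:main} applies. Suppose instead that $a=b$ and that $\alpha>0$ is arbitrary. Write $x=\chi^2$ with $\chi\in\HH$, and set $z_k=\frac{a_k+\chi}{a_k-\chi}$. Since $a_k>0$, we have $z_k\in\HH$. Moreover
\[
z_i+z_j=\frac{2(a_ia_j-x)}{(a_i-\chi)(a_j-\chi)},
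\]
so Theorem \ref{thm:diagonal} applies.

For (3), write $x-a_ib_j=x(1-a_ib_j/x)$ if $|x|>1$, and $x-a_ib_j=-a_ib_j(1-x\bar a_i\bar b_j)$ if $|x|<1$. In both cases Proposition \ref{prop:disc} shows that $x$ is not a zero.
\end{proof}

To treat two different matrices, we extend \eqref{eq:CPP} to separate row and column variables. For $I\subseteq\{1,\dots,n\}$, write $x^I=\prod_{k\in I}x_k$, and let $W_{I,J}$ denote the submatrix of $W$ with rows $I$ and columns $J$.

\begin{lemma}\label{lem:minors}
Let $U$ be a Haar unitary matrix, let $W=U^*\overline U$, and let $\sigma$ be an Ewens permutation with parameter $2$. Then, whenever $|I|=|J|$,
\[
\E|\det W_{I,J}|^2=\mathbb P(\sigma(I)=J).
\]
\end{lemma}

\begin{proof}
For diagonal matrices $D=\diag(x_k)$ and $D'=\diag(y_k)$, the Cauchy--Binet formula gives
\begin{equation}\label{eq:CB}
\det(D+WD'W^*)=\sum_{|I|=|J|}x^{I^c}y^J\,|\det W_{I,J}|^2.
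\end{equation}
In the same way, $\prod_k(x_k+y_{\sigma(k)})=\sum_{I,J}x^{I^c}y^J\,\mathbf 1_{\sigma(I)=J}$.

The laws of $W$ and of $\sigma$ are invariant under conjugation by permutations. So the difference of the two sides in the lemma is a function $\delta(k,l)$ of $k=|I|$ and $l=|I\setminus J|$. Since $U^*(UAU^*)^\intercal U=WAW^*$, formula \eqref{eq:CPP} at $x=0$ says that
\[
\sum_{|I|=|J|}\delta(|I|,|I\setminus J|)\;y_1^{n-|I|}y_2^{|I|}\,a^{I^c}a^J=0
\]
identically in $y_1,y_2,a$. The monomial $a^{I^c}a^J$ has exponent $2$ on $J\setminus I$, exponent $0$ on $I\setminus J$, and exponent $1$ elsewhere. For a pair $(I,J)$ with parameters $(k,l)$, the total coefficient of $y_1^{n-k}y_2^k\,a^{I^c}a^J$ is therefore $\binom{n-2l}{k-l}\delta(k,l)$, and the binomial coefficient is nonzero. Hence $\delta=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:transpose}]
By the invariance of Haar measure, we may assume that $A=\diag(a_k)$ and $B=\diag(b_k)$. Conjugating by $U^*$ and using \eqref{eq:CB} and Lemma \ref{lem:minors}, we obtain
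\[
\E\det\big(x-UAU^*-(UBU^*)^\intercal\big)=\E\det(x-A-WBW^*)=\frac{\Per_2(x-a_i-b_j)}{(n+1)!}.
\]
Similarly,
\begin{align*}
\E\det\big(x-UAU^*(UBU^*)^\intercal\big)&=\sum_{|I|=|J|}(-1)^{|I|}x^{n-|I|}a^Ib^J\,\E|\det W_{I,J}|^2\\
&=\frac{\Per_2(x-a_ib_j)}{(n+1)!}.
\end{align*}
Both assertions now follow from Theorem \ref{thm:conv} with $\alpha=2$. For \eqref{eq:CPP}, take the pair of matrices $y_1A$ and $y_2A$.
\end{proof}

\end{document}
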